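\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MT}{\mathbf{MT}\theta}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}

\title{Scanning spaces of embedded surfaces by way of immersions}
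\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cantero and Randal-Williams: for a simply-connected manifold $M$ of dimension at least $5$, scanning identifies the homology of the space of oriented genus $g$ subsurfaces of $M$ with that of a space of sections, in degrees at most $\frac13(2g-2)$.

For immersed surfaces the corresponding statement is an instance of Harer stability and the Madsen--Weiss theorem. We show that it survives the removal of double points from both sides.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth manifold $M$ of dimension $d$, which is allowed to be non-compact and to have boundary. The closed connected oriented surfaces of genus $g$ in its interior form a space
\[\E_g(M):=\Emb(\Sigma_g,\mathring M)/\Diff^+(\Sigma_g).\]
For a vector space $V$, write $\cS(V)$ for the one-point compactification of the space of oriented affine $2$-planes in $V$. An inner product identifies it with the Thom space of $\gamma_2^\perp\to\Gr_2^+(V)$. Let $\Gamma_c(\cS(TM))$ be the space of sections of $\cS(TM)\to M$ with value $\infty$ on $\partial M$ and outside a compact set, topologised as the colimit over these compact sets.

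Choose a Riemannian metric on $M$ and, continuously in $W\in\E_g(M)$, the radius $\epsilon$ of a closed tubular neighbourhood of $W$. If $v$ is normal to $W$ at $x$ and $|v|<\epsilon$, assign to the point $p=\exp(v)$ the affine plane
\begin{equation}\label{eq:scan}
T_xW-\frac{v}{1-|v|^2/\epsilon^2},
\end{equation}
carried to $T_pM$ by parallel transport. Assign $\infty$ to all other points. This defines the \emph{scanning map} $\mathscr S\colon\E_g(M)\to\Gamma_c(\cS(TM))$. Its homotopy class does not depend on the metric, on $\epsilon$, or on the way in which $v$ is rescaled and the plane is transported.

When $M$ is connected and oriented, put $\chi(\sigma):=\langle\sigma^*(u\cdot e),[M]\rangle$ for a section $\sigma$, where $u$ is the Thom class of $\gamma_2^\perp$ and $e$ is the Euler class of $\gamma_2$. The scanning map lands in $\Gamma_c(\cS(TM))_g:=\chi^{-1}(2-2g)$. Our aim is a new proof of the following theorem.

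\begin{theorem}[Cantero--Randal-Williams {\cite[Theorem 1.1]{CRW}}]\label{thm:main}
Let $M$ be simply-connected, with $d\geq5$. Then
\[\mathscr S_*\colon H_i(\E_g(M);\bZ)\lra H_i(\Gamma_c(\cS(TM))_g;\bZ)\]
is an isomorphism for $i\leq\frac13(2g-2)$.
\end{theorem}

The proof also gives surjectivity for $i\leq\frac13(2g+1)$.

The theorem is the analogue for surfaces of McDuff's theorem on configuration spaces \cite{McDuff}. It is proved in \cite{CRW} by carrying out, for surfaces inside $M$, the proofs of Harer's stability theorem \cite{Harer} and of the Madsen--Weiss theorem \cite{MW}. The first part uses resolutions by embedded arcs and discs, and an analysis of embedded cobordisms in manifolds with corners; it has since been extended to subsurfaces with tangential structure by Kastenholz \cite{Kastenholz}. The second part uses an $h$-principle, group completion and parametrised surgery. Closed manifolds $M$ require a further resolution.

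We shall need none of these constructions. We quote the two theorems for abstract surfaces with tangential structure, where they say nothing about embeddings, and deduce Theorem \ref{thm:main} from them. The results of \cite{CRW} on subsurfaces with boundary, which there lead up to Theorem \ref{thm:main}, are neither used nor reproved.

\subsection{Immersed surfaces}

By Smale--Hirsch theory an immersion in $M$, unlike an embedding, amounts to a tangential structure. An immersed surface can be scanned too: at each point of $M$ one sees a finite set of planes, instead of at most one. In Section \ref{sec:imm} we observe that the resulting map $s\colon A\to B$, from immersed surfaces to sections, is a homology isomorphism in the required range. We also show that it remains so when the sheets through finitely many points of $M$ are prescribed. The reason is that this only adds boundary components to the surface, and does not lower its genus.

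\subsection{Removing double points}

The map $\mathscr S$ is obtained from $s$ by deleting the surfaces and the sections which have a double point. When $d\geq6$ these form a discriminant of codimension at least $2$. Its contribution to homology is assembled from spaces with prescribed sheets, so it is the same on both sides. This is explained in Sections \ref{sec:criteria} and \ref{sec:degenerate}, and is the whole proof for $d\geq 6$.

When $d=5$ the same argument removes all but the ordinary double points, which form walls of codimension $1$. In Section \ref{sec:five} we show that the first non-zero relative homology group of $\mathscr S$ would be generated by $k$-fold crossing changes, for every $k$. In Section \ref{sec:nil} we show that such classes vanish when $k$ is large.

\subsection{Remarks on the proof}

The stable homology of spaces of immersed surfaces is due to Randal-Williams \cite{RWimm}, and labelled configuration spaces were used to record the multiple points of immersions by Koschorke and Sanderson \cite{KS}. Criterion \ref{crit:disc} is a relative form of Vassiliev's resolution of a discriminant, and the idea of iterating crossing changes comes from his theory of knot invariants; see \cite{Vassiliev} for both. Tosteson \cite{Tosteson} has recently combined Vassiliev's method with stability for tangential structures in another problem, that of strata of abelian differentials. The special role of $d=5$ is familiar from the homological version of embedding calculus \cite{Weiss}, and the colouring in Lemma \ref{lem:fibre} is modelled on the usual bound for Lusternik--Schnirelmann category by dimension. What we believe to be new is the comparison of the two discriminants along the scanning map, and the nilpotence argument in dimension $5$.

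\section{Spaces of immersed surfaces}\label{sec:imm}

In this section we set up the scanning map for immersed surfaces and compute its effect on homology.

\begin{notation}
From now on $M$ is simply-connected and $d\geq5$. Shrinking a collar, we replace $M$ by its interior. We put $n:=\lfloor\frac13(2g+1)\rfloor$, and call a map \emph{homologically $n$-connected} if its relative integral homology vanishes in degrees $\leq n$. We must prove that $\mathscr S$ is such a map. Spaces are compactly generated, and a \emph{family} is a map from a compact polyhedron.
\end{notation}

\subsection{Scanning immersed surfaces}

Let $A=A(M)$ be the space of closed connected oriented genus $g$ surfaces $W\subset M\times\bR^\infty$ whose projection to $M$ is an immersion. We call the $\bR^\infty$-coordinate of a point its \emph{label}.

Let $Y_p$ be the space of finite sets of oriented affine planes in $T_pM$, carrying distinct labels in $\bR^\infty$, where a plane disappears when it reaches $\infty\in\cS(T_pM)$. This is the usual configuration space $C(\bR^\infty;\cS(T_pM))$. As $\cS(T_pM)$ is connected, $Y_p$ is naturally weakly equivalent to $Q\cS(T_pM)=\Omega^\infty\Sigma^\infty\cS(T_pM)$ by \cite{May,Segal}. The $Y_p$ form a bundle $Y\to M$, the function $\chi$ extends to its compactly supported sections, and we set
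\[B=B(M):=\Gamma_c(Y)_g.\]
The group $\Diff_c(M)$ acts on $A$ and on $B$ (we only ever use its identity component).

Choose $\epsilon>0$, continuously in $W\in A$, so small that $(x,v)\mapsto(\exp v,\text{label of }x)$ embeds the closed normal $\epsilon$-disc bundle of $W\to M$ in $M\times\bR^\infty$, with first coordinate a local diffeomorphism. Let $s(W)(p)$ consist of the planes \eqref{eq:scan} for all $(x,v)$ with $|v|<\epsilon$ and $\exp v=p$, each carrying the label of $x$. This defines
\[s\colon A\lra B.\]

\begin{df}
The \emph{core} of a point of $Y_p$ is the set of those of its labelled planes which pass through the origin. A \emph{sheet condition} $w$ consists of a finite set $P\subset M$ and a core $w_p$ for each $p\in P$. We write $B_w\subset B$ for the sections with core $w_p$ at each $p\in P$, and $A_w:=s^{-1}(B_w)$.
\end{df}

The core of $s(W)(p)$ records the labels and tangent planes of the sheets of $W$ through $p$. Changing the metric or $\epsilon$ changes $s$ by a homotopy which preserves all cores, so we may do this freely. Two further deformations will be used repeatedly.
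\begin{enumerate}[(i)]
\item \emph{Expansion}, of sections: for $\delta>0$, move the planes radially away from the origin, so that those at distance $\leq\delta$ stay fixed and those at distance $\geq2\delta$ disappear. This preserves cores, and can be done over all of $M$ or just near a point.
\item \emph{Flattening}, of a family in $A_w$: over a small coordinate ball around $p\in P$, each surface is a union of graphs over the planes of $w_p$, of functions vanishing to second order at $p$. Cut these functions off near $p$, and then enlarge a tiny ball by a radial isotopy of $M$. The surfaces now consist of flat discs over a coordinate ball fixed in advance. Surfaces which had this property keep it throughout.
\end{enumerate}

Let $B^\circ\subset B$ be the open subspace of sections all of whose cores have at most one plane. Then $A^\circ:=s^{-1}(B^\circ)$ consists of the surfaces which embed in $M$.

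\begin{lemma}\label{lem:reduce}
The map $s\colon A^\circ\to B^\circ$ is weakly equivalent to $\mathscr S$.
\end{lemma}

\begin{proof}
Using only the label $0$ gives inclusions $\E_g(M)\subset A^\circ$ and $\Gamma_c(\cS(TM))_g\subset B^\circ$, under which $s$ restricts to $\mathscr S$. Scaling the labels retracts $A^\circ$ to $\E_g(M)$. Given a family in $B^\circ$, expansion with a small $\delta$ leaves at most one plane at each point, and then the labels can again be scaled to $0$.
\end{proof}

\subsection{Stable homology}

For a map $\theta\colon X\to BSO(2)$, let $\cM^\theta(\Sigma_{g,b})$ denote the moduli space of connected surfaces of genus $g$ with $b$ boundary components, equipped with a $\theta$-structure which is fixed on the boundary. Let $\MT$ be the Thom spectrum of $-\theta^*\gamma_2$, and $\Omega_g^\infty\MT$ the part of its infinite loop space where $\chi=2-2g$. Gluing on a pair of pants or a disc gives maps $\alpha$, $\beta$ and $\gamma$ from $\cM^\theta(\Sigma_{g,b})$ to $\cM^\theta(\Sigma_{g+1,b-1})$, $\cM^\theta(\Sigma_{g,b+1})$ and $\cM^\theta(\Sigma_{g,b-1})$ respectively. We use the theorems of Harer and Madsen--Weiss in the following form.

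\begin{theorem}\label{thm:abstract}
Suppose that $\theta$ has simply-connected homotopy fibre and that all gluing maps are bijective on $\pi_0$.
\begin{enumerate}[\rm(i)]
\item On $H_i$, every $\alpha$ is an isomorphism for $3i\leq2g-2$ and onto for $3i\leq2g+1$. Every $\beta$ and $\gamma$ is an isomorphism for $3i\leq2g$, and every $\gamma$ is onto for $3i\leq2g+3$.
\item The Pontryagin--Thom maps $\cM^\theta(\Sigma_{g,b})\to\Omega_g^\infty\MT$, formed after capping off the boundary, commute with gluing up to translation and induce an isomorphism on homology in the limit $g\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 7.1 and Proposition 6.5]{RWres} for a structure which stabilises on $\pi_0$ at genus $0$ and for which every boundary condition bounds a disc; the resulting ranges are listed in \cite[\S1.3]{RWres}. Part (ii) is \cite[Theorems A and B]{GRW} together with the group completion theorem; see also \cite{MW,GMTW}.

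The next proposition is \cite[Theorem B]{RWimm}, where the range is stated as $\frac13(2g-3)$. We go through the deduction in order to obtain the range we need.

\begin{proposition}\label{prop:imm}
The map $s\colon A\to B$ is homologically $n$-connected.
\end{proposition}

\begin{proof}
Let $\theta\colon\Gr_2^+(TM)\to BSO(2)$ classify $\gamma_2$. The map $\Gr_2^+(TM)\to BSO(2)\times M$ has the $2$-connected homotopy fibre $V_2(\bR^d)$. Hence homotopy classes of $\theta$-structures on a surface are homotopy classes of maps to $M$, relative to the boundary. These are classified by their relative homology classes, so form an $H_2(M)$-torsor on which diffeomorphisms act trivially. Thus Theorem \ref{thm:abstract} applies.

The labellings of a given immersion form a weakly contractible space, so $A\simeq\Imm(\Sigma_g,M)\hq\Diff^+(\Sigma_g)$. The derivative is a weak equivalence from immersions to bundle injections \cite{Hirsch}, so $A\simeq\cM^\theta(\Sigma_g)$.

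Embed $M$ in some $\bR^m$, with normal bundle $\mu$. Smashing a section fibrewise with $S^\mu$ and precomposing with the collapse map gives
\[\Gamma_c(Q\cS(TM))\lra\Omega^mQ\,\Th(\mu\oplus\gamma_2^\perp\to\Gr_2^+(TM))=\Omega^\infty\MT.\]
This is a weak equivalence, by Atiyah duality: it is one over a ball, and the spectra underlying both sides satisfy Mayer--Vietoris and commute with increasing unions of open subsets of $M$. It takes $s(W)$ to the collapse map of a tubular neighbourhood of $W\subset\bR^m\times\bR^\infty$. So $s$ is the Pontryagin--Thom map $\cM^\theta(\Sigma_g)\to\Omega^\infty_g\MT$.

Starting from $\cM^\theta(\Sigma_{g,2})$, apply $\alpha,\beta,\alpha,\beta,\ldots$ in turn. Each of these maps is homologically $n$-connected, as $\beta$ only occurs in genus $>g$. Hence so is $\cM^\theta(\Sigma_{g,2})\to\Omega_g^\infty\MT$. This map is $s\circ\gamma\circ\gamma$, and $\gamma$ is an isomorphism in degrees $\leq n-1$. The claim follows.
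\end{proof}

\subsection{Prescribed sheets}

\begin{proposition}\label{prop:sheets}
For every sheet condition $w$, the map $s\colon A_w\to B_w$ is homologically $n$-connected.
\end{proposition}

\begin{proof}
Choose disjoint coordinate balls around the points of $P$, and a metric which is flat on them. By flattening, $A_w$ is weakly equivalent to its subspace $A_w^\flat$ of surfaces which consist of flat discs over these balls. Let $N:=M\setminus P$, a simply-connected manifold, and let $\theta$ be its tangential structure. As above, $A^\flat_w\simeq\cM^\theta(\Sigma_{g,b})$, where $b$ is the total number of planes in $w$.

For each plane $L$ of $w$ choose a short vector $e_L\neq0$ normal to it, and translate the middle of the corresponding disc by $te_L$, using a cut-off function. For $t\in[0,1]$ this is a homotopy $W\mapsto W_t$ from the inclusion $A_w^\flat\subset A(M)$ to a map $A^\flat_w\to A(N)$. The latter map glues in $b$ fixed discs, so it is homologically $n$-connected by Theorem \ref{thm:abstract}(i).

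Let $J\subset\prod_{p\in P}Y_p$ be the cube obtained from $w$ by translating each $L$ by $t_Le_L$, with $t_L\in[0,\infty]$. Evaluation $\mathrm{ev}\colon B\to\prod_{p\in P}Y_p$ is a Serre fibration, and the inclusions
\[B_w\supset\mathrm{ev}^{-1}(w)\subset\mathrm{ev}^{-1}(J)\supset\mathrm{ev}^{-1}(\emptyset)\supset B(N)\]
are weak equivalences: the first by expansion near $P$, the middle two because $J$ is contractible, and the last by collapsing a neighbourhood of $P$ onto $P$. If $\epsilon$ is small, then $s(W_t)$ is a homotopy in $\mathrm{ev}^{-1}(J)$ from $s\colon A^\flat_w\to\mathrm{ev}^{-1}(w)$ to the composition $A_w^\flat\to A(N)\to B(N)$. Now apply Proposition \ref{prop:imm} to $N$.
\end{proof}

\section{Strata and discriminants}\label{sec:criteria}

In this section $s\colon A\to B$ is an arbitrary map. We give two criteria for passing homological information to subspaces.

For a locally closed subset $F$ of a space $E$, write $H_*(E|F):=H_*(U,U\setminus F)$, where $U$ is any open set containing $F$ as a closed subset. For $F\subset B$, write $h_*(F)$ for the relative homology of the map $s^{-1}F\to F$. Write $h_*(B|F)$ for the homology of the cone of the chain map which induces $H_*(A|s^{-1}F)\to H_*(B|F)$. For open $F$ these two groups agree. If $F'$ is closed in $F$, there is an exact sequence
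\begin{equation}\label{eq:les}
\cdots\to h_i(B|F\setminus F')\to h_i(B|F)\to h_i(B|F')\to h_{i-1}(B|F\setminus F')\to\cdots,
\end{equation}
and likewise for $H_*$. These groups commute with increasing unions of open subsets of $F$.

\subsection{A criterion for strata}

Call a locally closed $F\subset B$ a \emph{stratum of codimension $c$} if, near each point of $F$ and of $s^{-1}F$, the pairs $(B,F)$ and $(A,s^{-1}F)$ have the form $(O\times\bR^c,O\times0)$, and $s$ has degree $\pm1$ on small linking spheres.

\begin{criterion}\label{crit:strata}
Let $F$ be a stratum of codimension $c$, and $\pi\colon F\to T$ a map such that $\pi$ and $\pi s$ are Serre fibrations and $F$ is co-orientable along each fibre $F_t$. Suppose that $h_i(F_t)=0$ for all $t\in T$ and $i<q$. Then $h_i(B|F)=0$ for $i<q+c$, and the Thom isomorphism gives a surjection $\bigoplus_th_q(F_t)\to h_{q+c}(B|F)$.
\end{criterion}

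\begin{proof}
We may suppose that $F$ is closed. Let $\Lambda$ be the space of paths in $B$ which meet $F$ exactly at their initial point (cf.\ \cite{Fadell}). Then $B$ is the homotopy pushout of $F\leftarrow\Lambda\to B\setminus F$, and $\Lambda\to F$ has homotopy fibres $S^{c-1}$. Indeed, as paths can be shortened, both statements are local, and they are clear in a product chart. The same holds for $A$, and $s$ is an equivalence on the spherical fibres. So there is a Thom isomorphism $h_{i+c}(B|F)\cong h_i(F;\mathcal O)$, where $\mathcal O$ is the system of co-orientations. The relative Serre spectral sequence $H_a(T;h_b(F_t))\Rightarrow h_{a+b}(F;\mathcal O)$ gives both claims.
\end{proof}

\subsection{A criterion for discriminants}

\begin{df}\label{df:disc}
Let $N$ be a $d$-manifold and $E$ a space on which $\Diff_c(N)$ acts. A \emph{thin discriminant} is a closed invariant subset $D\subset E\times N$, with fibres $D_e\subset N$, such that
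\begin{enumerate}[(i)]
\item its pullback to $Z\times N$ is compact, for every family $Z\to E$;
\item every family parametrised by a compact manifold $Z$ can be moved, by an arbitrarily small homotopy, to one which is \emph{generic}: for each $r\geq1$ the space of tuples $(x,p_1,\ldots,p_r)$, with $x\in Z$ and $p_i\in D_x$ distinct, has dimension at most $\dim Z-2r$.
\end{enumerate}
We write $E^\reg:=\{e\mid D_e=\emptyset\}$, and $D(P):=\{e\mid P\subset D_e\}$ for finite $P\subset N$.
\end{df}

\begin{criterion}\label{crit:disc}
Suppose that $B$ has a thin discriminant $D$, whose preimage is a thin discriminant for $A$; the map $s$ need not be equivariant. Let $q\geq0$, and suppose that for every non-empty finite $P\subset N$
\[h_i(B|D(P))=0\quad\text{for }i\leq q+(d+1)|P|.\]
Then $h_i(B^\reg)\to h_i(B)$ is an isomorphism for $i\leq q$.
\end{criterion}

\begin{proof}
Fix $k>q$. Embed $N$ as a bounded submanifold of some $\bR^m$, let $V$ be the dual of the space of polynomials of degree $\leq2k$ on $\bR^m$, and put $\ell:=\dim V$. A finitely supported positive measure on $\overline N$ defines a point of $V$. By polynomial interpolation, this embeds the space of measures with at most $k$ atoms as a closed subset, and the measures with exactly $r\leq k$ atoms, all in $N$, form a submanifold $T_r\subset V$ of dimension $r(d+1)$. For $E=A$ or $B$ we obtain closed subsets
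\[R_r:=\{(e,\mu)\mid\mu\text{ has at most $r$ atoms, all in }D_e\}\subset E\times V.\]
Here $R_0=E\times0$, and $E^\reg\times0$ is open in $R_k$. The map in the statement is the composition
\begin{equation}\label{eq:two}
h_{i+\ell}(B\times V|B^\reg\times0)\lra h_{i+\ell}(B\times V|R_k)\lra h_{i+\ell}(B\times V|R_0).
\end{equation}

Consider the second map. The set $R_r\setminus R_{r-1}$ is closed in $E\times T_r$, so its local homology can be computed in the product of $E$ with a tubular neighbourhood of $T_r$. By the action of $\Diff_c(N)$, the resulting pair is a bundle over $T_r$. Its fibre over a measure with support $P$ is the $(\ell-r(d+1))$-fold suspension of the pair $(E,E\setminus D(P))$. The hypothesis and the relative Serre spectral sequence give $h_j(B\times V|R_r\setminus R_{r-1})=0$ for $j\leq q+\ell$ and $1\leq r\leq k$. By \eqref{eq:les}, the second map is an isomorphism for $i\leq q$.

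For the first map, let $R'$ be the part of $R_k$ where $D_e\neq\emptyset$. It suffices to show that $H_j(E\times V|R')=0$ for $j\leq\ell+k+1$. A class in this group is carried by a finite complex. Thickening the complex, we see that the class comes from $H_j(\mathring Z\times V|R'_Z)$, where $Z\to E$ is a family parametrised by a compact oriented manifold and $R'_Z$ is the pullback of $R'$ to the interior of $Z$. As $R'$ is closed, we may take the family to be generic. By Poincar\'e duality,
\[H_j(\mathring Z\times V|R'_Z)\cong\check H_c^{\dim Z+\ell-j}(R'_Z).\]
The sets $D_x$ are now finite, of bounded size. Define $\widehat R\supset R'_Z$ like $R'_Z$, but without the bound on the number of atoms. The fibres of $\widehat R\to\mathring Z$ are empty or of the form $[0,\infty)^r$ with $r\geq1$, so $\check H_c^*(\widehat R)=0$ by the Leray spectral sequence. The part of $\widehat R$ with exactly $r$ atoms has dimension at most $(\dim Z-2r)+r$, so the open subset $\widehat R\setminus R'_Z$ has dimension at most $\dim Z-k-1$. Hence $\check H_c^a(R'_Z)\cong\check H_c^{a+1}(\widehat R\setminus R'_Z)$ vanishes for $a\geq\dim Z-k-1$, as required.
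\end{proof}

\section{Removing degenerate points}\label{sec:degenerate}

We return to the scanning map, and in this section prove Theorem \ref{thm:main} for $d\geq6$.

\begin{df}
If $d=5$, a \emph{crossing} is a core consisting of two planes which meet only at the origin. If $d\geq6$, no core is called a crossing. A core is \emph{degenerate} if it has at least two planes and is not a crossing.

The letter $z$ always denotes a sheet condition consisting of crossings, on a finite set $P_z$; so $z$ is empty if $d\geq6$. We write $B^*_z\subset B_z$ for the open subspace of sections without degenerate cores, and $A_z^*$ for its preimage.
\end{df}

The \emph{type} of a core is its number $m$ of planes together with, if $m=2$, the dimension of their intersection. It takes $m(d-2)$ conditions for $m$ affine planes to pass through the origin, and it takes at least $2$ further conditions for two linear planes in $\bR^5$ to have a line in common. So each degenerate type has codimension at least $2(d-2)$ if $d\geq6$, and at least $8$ if $d=5$. In every case,
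\begin{equation}\label{eq:codim}
\text{each degenerate type has codimension at least }d+2.
\end{equation}

\begin{proposition}\label{prop:degenerate}
The map $s\colon A^*_z\to B^*_z$ is homologically $n$-connected.
\end{proposition}

\begin{proof}
Let $N:=M\setminus P_z$, and let $D\subset B_z\times N$ consist of the pairs $(b,p)$ such that $b(p)$ has degenerate core. This set and its preimage in $A_z\times N$ are closed and invariant. Over a family they stay away from $P_z$ and from infinity. Given a family parametrised by a manifold, we may perturb the sheets of the surfaces, or those planes of the sections which are near the origin, independently of each other and away from $P_z$. By \eqref{eq:codim} and the multijet transversality theorem, a small perturbation is generic. So we have two thin discriminants.

Fix a finite set $P\subset N$ and a degenerate type at each of its points. Let $F\subset B_z$ consist of the sections with cores of these types. Near a point of $F$, the planes which continue these cores define a map to a product of affine Grassmannians. This map is locally a projection, because the planes can be moved independently, and $F$ is the preimage of a submanifold. The same description applies to $s^{-1}F$, using the tangent planes to the sheets at their points nearest to $P$, and $s$ respects these coordinates up to a positive rescaling of normal vectors. So $F$ is a stratum, of codimension at least $(d+2)|P|$.

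Let $\pi\colon F\to T$ record the cores at $P$. The co-orientations are pulled back from $T$. Both $\pi$ and $\pi s$ are Serre fibrations: to lift a homotopy, rotate each plane or sheet separately in a small neighbourhood of $P$, and move the labels there by an isotopy of $\bR^\infty$. The fibres are $B_{z\cup w}$ and $A_{z\cup w}$, for $w\in T$. By Proposition \ref{prop:sheets} and Criterion \ref{crit:strata},
\[h_i(B_z|F)=0\quad\text{for }i\leq n+(d+2)|P|.\]
List the strata $F$ by total number of planes, and then by total dimension of intersections. The unions of the initial segments of this list are open in $D(P)$ and exhaust it, so by \eqref{eq:les} the same vanishing holds for $D(P)$. Criterion \ref{crit:disc} now gives $h_i(B_z^*)\cong h_i(B_z)$ for $i\leq n$, and this is zero by Proposition \ref{prop:sheets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $d\geq6$]
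In this case $B^*_\emptyset=B^\circ$, so the theorem follows from Proposition \ref{prop:degenerate} and Lemma \ref{lem:reduce}.
\end{proof}

\section{Removing crossings in dimension five}\label{sec:five}

From now on $d=5$. In this section we finish the proof, except for Proposition \ref{prop:nil}, which is proved in Section \ref{sec:nil}. The crossings of a surface are isolated, whereas those of a section need not be, so we first change the model for $B_z^*$.

\subsection{Good crossings}

Call a section \emph{smooth} if each of its planes depends smoothly on the point of $M$. In a continuous family of smooth sections we require the derivatives to vary continuously too. Any family in $B^*_z$ or $B^\circ$ can be made smooth: approximate the planes within distance $3$ of the origin by smooth ones, and discard those beyond distance $2$ by expansion. So passing to smooth sections does not change the weak homotopy type of these spaces.

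Let $S$ be the manifold of pairs $(p,\{L_1,L_2\})$, with $L_i\subset T_pM$ oriented linear planes meeting only at $0$. It carries a bundle $\nu:=T_pM/L_1\oplus T_pM/L_2$ of rank $6$, and an injection
\[\iota\colon T_pM\lra\nu,\qquad\xi\longmapsto(-\xi,-\xi).\]
Suppose that a smooth section has a crossing at $p$. In coordinates centred at $p$, write the two planes which continue it as $L_i(x)+v_i(x)$, with $L_i(x)$ linear and $v_i(x)\in L_i(0)^\perp$. Then $v=(v_1,v_2)$ takes values in $\nu$, and its zeros are the crossings near $p$. Its derivative $Dv\colon T_pM\to\nu$ at $p$ does not depend on the coordinates. For a section $s(W)$ we have $Dv=\iota$, by \eqref{eq:scan}.

\begin{df}
A \emph{marked section} is a pair $(b,\eta)$, where $b\in B$ is smooth and has no degenerate cores, and $\eta$ is a smooth section of $\mathrm{Hom}(TM,\nu)$ over $S\times[0,1]$ vanishing on $S\times\{0,1\}$. Each crossing of $b$ determines a point of $S$, and over it a path
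\[\omega_t:=(1-t)Dv+t\iota+\eta_t\]
from $Dv$ to $\iota$. The crossing is \emph{good} if every $\omega_t$ is injective. Let $C_z$ be the space of marked sections with $b\in B_z^*$, all of whose crossings are good. Taking $\eta=0$, we regard $s$ as a map $A_z^*\to C_z$.
\end{df}

\begin{lemma}\label{lem:straighten}
Suppose that all members of a family of marked sections have a crossing at $p$. There is a deformation, supported arbitrarily near $p$ and fixing the cores at $p$, after which these crossings are good and $v=\iota$ near $p$. Those which were good stay good throughout. If all of them were good, then no new crossings appear.
\end{lemma}

\begin{proof}
Let $\lambda$ be a cut-off function with small support, equal to $1$ near $p$. At time $u\in[0,1]$ replace $v$ by
\[v_u(x):=\omega_{u\lambda(x)}(x)+(1-u\lambda(x))\,(v(x)-\omega_0(x)).\]
This creates no degenerate cores, as the directions $L_i(x)$ and all other planes are unchanged. The derivative at $p$ is $\omega_u$, and we adjust $\eta$ with a bump function so that the new path is $t\mapsto\omega_{u+(1-u)t}$. If all $\omega_t$ are injective, then $|v_u(x)|\geq c|x|-O(|x|^2)$ for a constant $c>0$, which gives the last claim.
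\end{proof}

\begin{proposition}\label{prop:good}
The map $s\colon A_z^*\to C_z$ is homologically $n$-connected.
\end{proposition}

\begin{proof}
Let $E\supset C_z$ be the space of marked sections with $b\in B^*_z$ whose crossings at $P_z$ are good. The $\eta$ form a vector space, so by smoothing and Lemma \ref{lem:straighten} the map $E\to B_z^*$ is a weak equivalence. By Proposition \ref{prop:degenerate} it is enough to show that $C_z\to E$ is a homology equivalence.

The crossings which are not good form a closed invariant subset $D\subset E\times(M\setminus P_z)$, compact over any family, with $E^\reg=C_z$. Having a crossing at a given point imposes $6$ conditions. The non-injective maps $\bR^5\to\bR^6$ have codimension $2$, so the existence of a $t$ for which $\omega_t$ is not injective imposes one more. We can vary $\omega_0$ freely by changing $b$, and $\omega_t$ for $0<t<1$ by changing $\eta$, while $\omega_1$ is injective. As $7=d+2$, multijet transversality shows that $D$ is a thin discriminant.

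For a non-empty finite $P\subset M\setminus P_z$, let $F\subset E$ consist of the marked sections with a crossing at every point of $P$. As in Section \ref{sec:degenerate}, $E$ is locally the product of $F$ with $\bR^{6|P|}$. The set $F\setminus D(P)$ is the union, over $p\in P$, of the open subsets of $F$ where the crossing at $p$ is good. By Lemma \ref{lem:straighten}, every intersection of these subsets includes into $F$ by a weak equivalence. Hence so does their union. By the Thom isomorphism $H_*(E|F\setminus D(P))\cong H_*(E|F)$, so $H_*(E|D(P))=0$. Now apply Criterion \ref{crit:disc} to the map $\emptyset\to E$, for every $q$.
\end{proof}

\subsection{The inductive step}

Let $C_z^k\subset C_z$ consist of the marked sections with exactly $k$ crossings besides those of $z$, and let $A^k_z$ be its preimage.

At a good crossing choose linear coordinates on $\nu$ such that $v=(v',v'')\in\bR^5\times\bR$ with $Dv'$ invertible. For every nearby section, $v'$ has a unique zero near this crossing, and that point is a crossing exactly when the value of $v''$ there is $0$. Adding a multiple of a cut-off function to $v''$ translates this value. It follows that the sets $C_z^0\cup\dots\cup C_z^k$ are open and exhaust $C_z$, and that along $C^k_z$ the space $C_z$ is locally a product with $\bR^k$. The same holds for surfaces, where a double point is removed by translating one sheet in a direction transverse to $L_1+L_2$. The two such directions give opposite signs to $v''$. So $C_z^k$ is a stratum of codimension $k$.

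Record the $k$ extra crossings, as a sheet condition $w$. Any motion of $w$ is induced by isotopies of $M$ and of the labels, since $\mathrm{GL}_5^+(\bR)$ acts transitively on pairs of independent oriented planes. So we obtain Serre fibrations, with fibres $C^0_{z\cup w}$ and $A^0_{z\cup w}$. The normal line at a crossing is the cokernel of $Dv$, which is oriented by orientations of $T_pM$ and $\nu$. Thus Criterion \ref{crit:strata} is available.

In particular, a single crossing $w$ gives a \emph{crossing change} homomorphism
\[\Delta_w\colon h_i(C^0_{z\cup w})\lra h_{i+1}(C_z|C_z^1)\overset{\partial}\lra h_i(C_z^0).\]
The same construction gives maps $H_i(A^0_{z\cup w})\to H_i(A^0_z)$ and $H_i(C^0_{z\cup w})\to H_i(C^0_z)$, and up to sign the three form a map of long exact sequences. By naturality of the Thom isomorphism, the last two send a cycle to the difference of its push-offs to the two sides of the wall.

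\begin{proposition}\label{prop:nil}
\mbox{}
\begin{enumerate}[\rm(i)]
\item Every crossing change $H_*(C^0_{z\cup w})\to H_*(C_z^0)$ is zero.
\item Every composition of $(j+1)^2$ crossing changes, $H_j(A^0_{z'})\to\dots\to H_j(A^0_z)$, is zero.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} when $d=5$]
We show by induction on $q\leq n$ that $h_q(C_z^0)=0$ for all $z$. Suppose that this is known in degrees below $q$. By Criterion \ref{crit:strata}, $h_i(C_z|C_z^k)=0$ for $i<q+k$. Only the first wall can therefore contribute in degree $q+1$, and the first of the maps
\[h_{q+1}(C_z|C^1_z)\lra h_{q+1}(C_z|C_z\setminus C_z^0)\overset\partial\lra h_q(C_z^0)\]
is onto. So is the second, as $h_q(C_z)=0$ by Proposition \ref{prop:good}. By the last part of Criterion \ref{crit:strata}, $h_q(C_z^0)$ is generated by the images of the maps $\Delta_w$. This holds for every $z$, so $h_q(C_z^0)$ is also generated by the images of compositions of $q^2+1$ crossing changes.

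Such a composition is zero. After the first $q^2$ steps a class has zero boundary in $H_{q-1}(A^0_{z\cup w})$, by Proposition \ref{prop:nil}(ii). It then comes from $H_q(C^0_{z\cup w})$, and the last step kills it by Proposition \ref{prop:nil}(i). This completes the induction.

Finally $A^0_\emptyset=A^\circ$, and $C^0_\emptyset\to B^\circ$ is a weak equivalence by smoothing. The theorem follows from Lemma \ref{lem:reduce}.
\end{proof}

\section{Nilpotence of crossing changes}\label{sec:nil}

It remains to prove Proposition \ref{prop:nil}. For sections a crossing change can be undone near the crossing. For surfaces it can be undone near a disc which spans a loop through the double point.

\subsection{Sections}

\begin{proof}[Proof of Proposition \ref{prop:nil}(i)]
We first note that $\pi_5(\cS(\bR^5))\to\pi_5(Q\cS(\bR^5))$ is injective; the calculation also appears in \cite[\S11.1]{CRW}. The space $\Gr_2^+(\bR^5)$ is simply-connected, with homology $\bZ$ in degrees $0,2,4,6$, and $w_2(\gamma_2^\perp)\neq0$. So $\cS(\bR^5)$ has $6$-skeleton $S^3\cup e^5$, where the cell is attached by the suspended Hopf map. The generator of $\pi_5(S^3)$ factors through this attaching map, and so dies. Hence $\pi_5(\cS(\bR^5))$ injects into $\pi_5(\cS(\bR^5),S^3)=H_5(\cS(\bR^5))$. The claim follows, as the Hurewicz map factors through stable homotopy.

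Now take a family in $C^0_{z\cup w}$, where $w$ lies over $p$. By expansion near $p$, discard all planes there except the two which continue $w$. Make their labels and directions constant near $p$, and apply Lemma \ref{lem:straighten}. All members of the family now agree on a small ball around $p$, where $v=\iota$. The two push-offs replace $v$ by $\iota\pm\lambda e$, where $e\notin\mathrm{im}(\iota)$ and $\lambda$ is a cut-off function.

These are two fixed maps from the ball to the subspace $Y_p^\circ\subset Y_p$ where the core has at most one plane. They are homotopic in $Y_p$ relative to the boundary. By expansion $Y_p^\circ\simeq\cS(\bR^5)$, so by the first paragraph they are homotopic in $Y_p^\circ$ relative to the boundary. We may take the homotopy to be through smooth sections. Inserting it into every member of the family shows that the two push-offs are homotopic in $C^0_z$.
\end{proof}

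\subsection{Surfaces}

Let $k:=(j+1)^2$ and $z'=z\cup w_1\cup\dots\cup w_k$, and put $z_l:=z\cup w_1\cup\dots\cup w_l$. Choose disjoint closed coordinate balls around the points of $z'$. Each contains two flat discs, which we parametrise by pairwise disjoint discs in $\Sigma_g$. Let $G\subset\Diff^+(\Sigma_g)$ be the subgroup fixing all these discs pointwise.

Let $I_l$ be the space of immersions $f\colon\Sigma_g\to M$ with the following properties: the preimage of each ball of $z_l$ is its pair of discs, mapped as chosen, and the centres of these balls are the only multiple points. Pushing one disc in the ball of $w_l$ off the other, to either side, gives two $G$-equivariant maps $r_l^\pm\colon I_l\to I_{l-1}$. We write $\delta_l:=(r_l^+)_*-(r_l^-)_*$.

\begin{lemma}\label{lem:fibre}
For $i\leq j$, the composition $\delta_{l+1}\cdots\delta_{l+j+1}\colon H_i(I_{l+j+1})\to H_i(I_l)$ is zero.
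\end{lemma}

\begin{proof}
Let $(f_x)_{x\in Z}$ be a family in $I_{l+j+1}$ with $\dim Z\leq j$. Give the $j+1$ crossings to be removed the \emph{colours} $0,\ldots,j$. For each colour $c$, let $U_c$ be its ball, and choose an arc $a_c\subset\Sigma_g$ joining its two discs. We take these arcs to be disjoint, with interiors disjoint from all the discs.

A \emph{cap} of colour $c$ for $f_x$ is the union of $U_c$ with an embedded $2$-disc whose boundary consists of $f_x(a_c)$ and an arc in $\partial U_c$. We require the disc to leave $f_x(\Sigma_g)$ and $U_c$ in a normal direction, and otherwise to miss the surface and all the balls. The complement of the balls is simply-connected and $2+2<5$. So caps exist, and can be chosen disjoint from any finitely many caps of other colours.

A \emph{patch} of colour $c$ consists of a cap $K$ of colour $c$ for some $f_x$, a compact set $X\subset Z$ called its domain, and a continuous family $(\phi_y)_{y\in X}$ of diffeomorphisms of $M$ which fix the balls pointwise and satisfy $f_y=\phi_yf_x$. Two patches of different colours are \emph{compatible} if $\phi_y(K)\cap\phi'_y(K')=\emptyset$ for all $y\in X\cap X'$. Families $\phi_y$ exist for $y$ near $x$, by the parametrised isotopy extension theorem \cite{Palais} applied outside the balls. Hence, given finitely many patches of other colours, each point of $Z$ lies in the interior of a patch of colour $c$ compatible with all of them.

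\emph{Claim.} Given finitely many patches of colours $>c$, any subpolyhedron of $Z$ of dimension $\leq c$ is covered by the interiors of finitely many new patches of colours $\leq c$, such that each new patch is compatible with every new or given patch of another colour, and new patches of the same colour have disjoint domains.

We prove this by induction on $c$, the case $c=-1$ being empty. Cover the subpolyhedron by the interiors of finitely many patches of colour $c$ compatible with the given ones. Triangulate it so that each simplex lies in one of these interiors. Add these patches to the given ones, and cover the $(c-1)$-skeleton by induction. What remains uncovered is a compact subset of each open $c$-simplex. Restricting the patches of colour $c$ to disjoint neighbourhoods of these subsets proves the claim.

Apply the claim to $Z$ itself. Each cap $K$ collapses to $U_c$, and meets $f_x(\Sigma_g)$ in two discs joined by an arc. So it has arbitrarily small neighbourhoods $O\cong D^5$ for which $f_x^{-1}(O)$ is a neatly immersed disc. Choose them to miss the other balls, and so small that compatibility still holds with $O$ in place of $K$. By Haefliger's unknotting theorem (\cite{Haefliger}; see also \cite{Budney}), two neat embeddings $D^2\to D^5$ which agree near the boundary are isotopic relative to a neighbourhood of the boundary. So the two push-offs of $f_x$ at the crossing of colour $c$ are joined by an isotopy inside $O$. Composing with $\phi_y$ gives such an isotopy for each $f_y$ with $y\in X$. For each $y$, isotopies of different colours have disjoint supports and can be performed independently.

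Triangulate $Z$ so that each simplex $\sigma$ lies in some patch. Put $J_c(\sigma):=[-1,1]$ if $\sigma$ lies in a patch of colour $c$, and $J_c(\sigma):=\{-1,1\}$ otherwise. We have extended the $2^{j+1}$ push-offs of the family to a map
\[Z\times\{-1,1\}^{j+1}\ \subset\ \bigcup_\sigma\sigma\times J_0(\sigma)\times\dots\times J_j(\sigma)\lra I_l.\]
The cellular chain complex of this union contains the subcomplex
\[\bigoplus_\sigma\ \sigma\otimes\widetilde C_*(J_0(\sigma))\otimes\dots\otimes\widetilde C_*(J_j(\sigma)),\]
where $\widetilde C_*$ is the kernel of the augmentation. For each $\sigma$ one of the factors is acyclic, so filtering by $\dim\sigma$ shows that the subcomplex is acyclic. For a cycle $\zeta$ on $Z$ it contains the cycle $\zeta\otimes([1]-[-1])^{\otimes(j+1)}$, whose image in $I_l$ represents $\delta_{l+1}\cdots\delta_{l+j+1}[\zeta]$. This class is therefore zero.
\end{proof}

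\begin{proof}[Proof of Proposition \ref{prop:nil}(ii)]
The labels of a surface in $A^0_{z_l}$ form an affine space, so may be ignored. There are then maps $I_l\hq G\to A^0_{z_l}$, under which $\delta_l$ covers $\pm\Delta_{w_l}$. Flattening creates no double points when the two planes are independent, so $I_k\hq G\to A^0_{z'}$ is a weak equivalence. It is thus enough to show that $\delta_1\cdots\delta_k$ vanishes on $H_j(I_k\hq G)$.

The maps $\delta_l$ act on the Serre spectral sequences $H_a(BG;H_i(I_l))\Rightarrow H_{a+i}(I_l\hq G)$. By Lemma \ref{lem:fibre}, a composition of $j+1$ consecutive ones is zero on $E^2$ in total degree $j$, and so lowers the filtration of $H_j$. This filtration has $j+1$ steps, so the composition of all $(j+1)^2$ maps is zero.
\end{proof}

\end{document}
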